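\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\q}{\mathfrak q}
\newcommand{\as}[1]{\langle #1\rangle}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Prescribing the spectrum of an infinite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We fix an infinite connected weighted graph and ask which operators
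occur as its Laplacian when only the measure is varied. On every
transient graph, every strictly increasing unbounded sequence of
positive numbers is exactly the spectrum for some measure. On recurrent
graphs the same holds with zero added. Dense point spectrum can be
prescribed as well, and we determine all operators which occur on every
uniformly transient graph. If such a graph has bounded weighted degree,
the simple spectra of finite measures are precisely the sequences with
summable reciprocals.

On Euclidean lattices of dimension at least three all spectral types can
be prescribed: every positive selfadjoint operator with a cyclic vector
which is unbounded and has an unbounded inverse is unitarily equivalent
to the Laplacian for some measure.
\end{abstract}

\maketitle

\section*{Introduction}
The Laplacian $L_m$ of a weighted graph is built from an energy form,
which encodes the graph, and from a measure $m$ on the vertices. Since
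the measure can be chosen freely, it is a basic problem to decide how
much of the spectral theory is due to the graph.

\smallskip

In one direction, there are properties of the graph which have spectral
consequences for whole classes of measures. Keller, Lenz, Schmidt and
Wojciechowski \cite{KLSW}, extending \cite{GHKLW}, showed that on a
\textit{uniformly transient} graph every finite measure leads to
discrete spectrum and a trace class resolvent. This applies to $\Z^d$
for $d\ge3$. Hua, Keller, Schwarz and Wirth \cite{HKSW} went on to study
the growth of the eigenvalues. They found that it is at least linear,
that it can be arbitrarily fast and that, for bounded degree, it can be
slower than $n^{1+\eps}$. In the language of Schr\"odinger operators,
Rozenblum and Solomyak \cite{RS1,RS2} had obtained any sufficiently
regular asymptotic behavior on $\Z^d$, $d\geq 3$, and on related graphs
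by means of sparse potentials.

Here, we address the inverse problem behind these results. We ask for
the spectrum itself and, beyond that, for the operator up to unitary
equivalence. There are two main results.
\begin{itemize}
\item On \textit{every} infinite connected graph, every unbounded
countable set of non-negative numbers is the complete list of
eigenvalues for some measure, subject only to a necessary condition at
zero (Theorem~\ref{main}).
\item On $\Z^d$, $d\ge3$, \textit{every} positive selfadjoint operator
$A$ with a cyclic vector such that $A$ and $A^{-1}$ are unbounded is
unitarily equivalent to some $L_m$ (Theorem~\ref{lattice}). Thus, the
absolutely continuous, singular continuous and point parts can be
prescribed simultaneously and exactly.
\end{itemize}

By the first result, the collection of simple discrete spectra of a
graph tells whether it is transient and nothing else. Uniform transience
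becomes visible when the measure is required to be finite. For bounded
degree, the trace class property found in \cite{KLSW} is then the only
restriction on a simple spectrum (Theorem~\ref{finite}). The first
result is optimal in its generality: it yields all operators which occur
on every uniformly transient graph (Theorem~\ref{common}). In
particular, the second result has to use the geometry of the lattice.

Inverse results of this kind have usually been obtained with more
freedom. In the theory of strings of Stieltjes and Krein \cite{KK}, both
masses and distances are chosen. Colin de Verdi\`ere \cite{CdV1,CdV2}
prescribed finitely many eigenvalues by varying a metric or the edge
weights. Hassani Monfared and Khanmohammadi \cite{MK,Kh} realized
infinite closed sets as spectra of matrices with a given infinite graph,
all entries being at their disposal. See also \cite{BK,KM} for point
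interactions and periodic graphs and \cite{MPT} for Hankel operators. In
our problem the entire form is fixed and there is a single parameter per
vertex. For finite graphs this is the multiplicative inverse eigenvalue
problem \cite{Had,Fri}, which in general has no real solution, even for
two vertices.

We borrow several ideas from these works. Distant vertices interact
weakly, as in \cite{RS1}. Vertices are added one at a time by an
implicit function theorem, as in \cite{MK}. The transversality condition
of Section~\ref{s:lattice} is an infinite dimensional version of the
strong spectral property of \cite{BFH}, which goes back to \cite{CdV2}.
To reach continuous spectrum, we store the part of the operator which
has not yet been placed on the lattice in auxiliary Hilbert spaces and
transfer it step by step.

Section~\ref{s:setup} fixes the notation. Point spectrum is treated in
Sections~\ref{s:point} and~\ref{s:ut} and lattices in
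Section~\ref{s:lattice}. An elementary construction of resistor networks
is deferred to an appendix.

\section{Framework: forms, Laplacians and submersions}\label{s:setup}
In this section we collect the facts which are used later. For graphs we
follow \cite{KLSW}.

\bigskip

Let $X$ be a countably infinite set. We write $C_c(X)$ for the finitely
supported real functions and $\delta_x$ for the characteristic function
of $x$. A \emph{graph} over $X$ consists of $c:X\to[0,\infty)$ and a
symmetric $b:X\times X\to[0,\infty)$ with zero diagonal and summable
rows. All graphs are assumed to be connected. The \emph{energy} of a
function is
$$Q(f)=\frac12\sum_{x,y\in X}b(x,y)(f(x)-f(y))^2+\sum_{x\in X}c(x)f(x)^2$$
and $Q(\delta_x)$ is the \emph{weighted degree} of $x$. On $\Z^d$ we
always take $c=0$ and $b=1$ on nearest neighbors, $b=0$ otherwise.

Let $D_0$ be the closure of $C_c(X)$ among the functions of finite
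energy with respect to $\|f\|_o=(Q(f)+f(o)^2)^{1/2}$. This is a Hilbert
space with continuous point evaluations, and different $o\in X$ give
equivalent norms. The graph is \emph{recurrent} if $1\in D_0$ and
$Q(1)=0$, and \emph{transient} otherwise. Transience is equivalent to
positivity of
$$\capa(x)=\inf\{Q(f):f\in C_c(X),\ f(x)=1\}$$
for one (all) $x$, and then $Q^{1/2}$ is an equivalent norm on $D_0$.
The graph is \emph{uniformly transient} if $\inf_x\capa(x)>0$. For all
this, see Sections 1 and 2 and Appendix B of \cite{KLSW}.

A \emph{measure} is a function $m:X\to(0,\infty)$, so measures always
have full support. The closure of $Q|_{C_c(X)}$ in $\ell^2(X,m)$ has
domain $D_0\cap\ell^2(X,m)$, see \cite[Lemma~1.6]{KLSW}. The associated
selfadjoint operator is the \emph{Laplacian} $L_m$. We write $\ell^2(X)$
when $m=1$. Hilbert spaces are real and separable. The statements on
unitary equivalence carry over to complex spaces by complexification.

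\begin{lemma}[Passing to the limit]\label{limit}
Let $f,h\in\ell^2(X,m)$. Assume there are $f_n\in D_0$ with
$\sup_nQ(f_n)<\infty$ such that $f_n(x)\to f(x)$ and
$Q(f_n,\delta_x)\to m(x)h(x)$ for all $x$. Then, $f\in D(L_m)$ and
$L_mf=h$.
\end{lemma}
\begin{proof}
The sequence is bounded in $D_0$, so it converges weakly to $f$ and
$f\in D_0$. Thus, $f$ is in the form domain and
$Q(f,\ph)=\sum_xh(x)\ph(x)m(x)$ for all $\ph$ in the form core $C_c(X)$.
\end{proof}

We also need the following classical result. It is obtained by applying
the theorems of Lyusternik--Graves and Bartle--Graves
\cite[Chapter~5]{DR} to $(y,w)\mapsto(\Phi(y,w),w)$.

\begin{theorem}[Submersions]\label{graves}
Let $\Phi(y,w)$ be a $C^1$ map between open subsets of Banach spaces,
let $T_0=\Phi(y_0,w_0)$, and let $\partial_y\Phi(y_0,w_0)$ be
surjective. Then, $\partial_y\Phi$ is surjective near $(y_0,w_0)$ and
the following statements hold:
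\begin{itemize}
\item[(a)] There is a continuous map $y(T,w)$, defined near $(T_0,w_0)$,
with $y(T_0,w_0)=y_0$ and $\Phi(y(T,w),w)=T$.
\item[(b)] If $\partial_y\Phi(y_0,w_0)v=0$, then for small $t$ there are
$y(t)=y_0+tv+o(t)$ with $\Phi(y(t),w_0)=T_0$.
\end{itemize}
\end{theorem}

\section{Point spectrum on arbitrary graphs}\label{s:point}
In this section we prescribe all eigenvalues on an arbitrary graph. We
call a countable set $\Lambda\subseteq[0,\infty)$ \emph{realizable} if
there is a measure $m$ such that $\ell^2(X,m)$ has an orthonormal basis
$(\psi_\lm)_{\lm\in\Lambda}$ with $L_m\psi_\lm=\lm\psi_\lm$.

\bigskip

\begin{theorem}[Prescribing the eigenvalues]\label{main}
Let $(b,c)$ be a graph over $X$ and let $\Lambda\subseteq[0,\infty)$ be
countable.
\begin{itemize}
\item[(a)] If $\inf\Lambda=0$ and $0\notin\Lambda$, then $\Lambda$ is
realizable.
\item[(b)] If $\Lambda$ is unbounded and $(b,c)$ is transient, then
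$\Lambda$ is realizable if and only if $0\notin\Lambda$.
\item[(c)] If $\Lambda$ is unbounded and $(b,c)$ is recurrent, then
$\Lambda$ is realizable if and only if $\inf\Lambda=0$.
\end{itemize}
\end{theorem}

The proof uses finite sets $S\neq\emptyset$, outside of which the mass
is thought of as infinite or as zero. Accordingly, there are two ways to
extend $u\in\R^S$ to a function $E_Su\in D_0$. In the \emph{heavy case}
we extend by zero. In the \emph{light case} we project this extension
onto the orthogonal complement of $\{h\in D_0:h|_S=0\}$ with respect to
$\|\cdot\|_o$, $o\in S$. This gives the extension of least energy. In
both cases we set $Q_S(u)=Q(E_Su)$, and we have
\begin{equation}\label{e:test}
Q(E_Su,\delta_x)=Q_S(u,\delta_x),\qquad x\in S.
\end{equation}
The form $Q_S$ is positive definite, except in the light case on a
recurrent graph, where it vanishes on the constants. We identify forms
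with their matrices.

\begin{lemma}[Distant vertices decouple]\label{decouple}
For $z\notin S$, the number $\kappa(z)=Q_{S\cup\{z\}}(\delta_z)$ is
positive and the forms
$$q_z(u,s)=Q_{S\cup\{z\}}\big(u,\kappa(z)^{-1/2}s\big),
\qquad (u,s)\in\R^S\times\R,$$
converge to $Q_S(u)+s^2$ as $z$ leaves every finite set.
\end{lemma}
\begin{proof}
In the heavy case, $\kappa(z)$ is the weighted degree and the mixed
entries of $q_z$ have modulus
$b(x,z)\kappa(z)^{-1/2}\le b(x,z)^{1/2}$, which tends to zero.

In the light case, $\kappa(z)$ is the least energy of an $h\in D_0$ with
$h|_S=0$ and $h(z)=1$. It is positive by continuity of point
evaluations. By orthogonality,
\begin{equation}\label{e:schur}
Q_{S\cup\{z\}}(u,t)=Q_S(u)+\kappa(z)\big(t-E_Su(z)\big)^2.
\end{equation}
So we have to show $\kappa(z)f(z)^2\to0$ for $f=E_Su$. Given $\eps>0$,
there is $\ph\in C_c(X)$ with $\ph=f$ on $S$ and $Q(f-\ph)<\eps$. For
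$z\notin S\cup\supp\ph$ we get $\kappa(z)f(z)^2\le Q(f-\ph)<\eps$.
\end{proof}

For $m:S\to(0,\infty)$ let $M$ be multiplication by $m$ and
$$A(S,m)=M^{-1/2}Q_SM^{-1/2}\quad\text{on }\ell^2(S)\subseteq\ell^2(X).$$
We call a symmetric matrix \emph{localized} if its eigenvalues $\lm_j$
are simple and every normalized eigenvector $\ph_j$ satisfies
$\ph_j(x_j)^2>1/2$ for some $x_j$. The $x_j$ are then distinct and the
matrix $(\ph_j(x_i)^2)$ is strictly diagonally dominant, hence
invertible. For a matrix of the form $M^{-1/2}qM^{-1/2}$, first order
perturbation theory gives
\begin{equation}\label{e:deriv}
\frac{\partial\lm_j}{\partial m(x)}=-\lm_j\frac{\ph_j(x)^2}{m(x)}.
\end{equation}
Thus, \emph{at a localized matrix the non-zero eigenvalues have linearly
independent gradients with respect to the masses}.

Let $A(S,m)$ be localized and $z\notin S$. We call $(S\cup\{z\},m')$ an
\emph{$\eps$-extension} with new eigenvalue $\lm$ if
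$|\log(m'/m)|\le\eps$ on $S$, the matrix $A(S\cup\{z\},m')$ has the
simple eigenvalues $\lm_j$ and $\lm$, and corresponding normalized
eigenvectors $\ph_j'$ and $\ph'$ satisfy
$$\|\ph'-\delta_z\|+\sum_j\|\ph_j'-\ph_j\|\le\eps.$$
We can prescribe either the new eigenvalue or the new vertex.

\begin{lemma}[Adding an eigenvalue]\label{addvalue}
Let $A(S,m)$ be localized, let $\lm>0$ not be among its eigenvalues and
let $\eps>0$. For all but finitely many $z$ there is an $\eps$-extension
$(S\cup\{z\},m')$ with new eigenvalue $\lm$. In the light case on a
transient graph we can achieve $m'(z)\le2\capa(z)/\lm$.
\end{lemma}
\begin{proof}
Consider $M^{-1/2}qM^{-1/2}$ on $\R^S\times\R$ for $q$ near $Q_S\oplus1$
and masses near $(m,1/\lm)$. At the base point this is the localized
matrix $A(S,m)\oplus\lm$. By Theorem~\ref{graves}, the masses can be
chosen as continuous functions of $q$ such that its non-zero eigenvalues
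do not move. The eigenvectors depend continuously on $q$ as well. Now,
take $q=q_z$ and multiply the last mass by $\kappa(z)$ to obtain $m'$.
If $0$ is an eigenvalue of $A(S,m)$, then $Q_{S\cup\{z\}}$ is singular,
so the one remaining eigenvalue is again $0$.

For the last claim note that $m'(z)/\kappa(z)\to1/\lm$ and
$\capa(z)/\kappa(z)=\min_uq_z(u,1)\to1$.
\end{proof}

\begin{lemma}[Adding a vertex]\label{addvertex}
Let $A(S,m)$ be localized, $z\notin S$ and $\eps>0$. In the heavy case,
every sufficiently small $\lm>0$ is the new eigenvalue of an
$\eps$-extension $(S\cup\{z\},m')$. In the light case, this holds for
every sufficiently large $\lm$, and with $m'(z)\le\eps$.
\end{lemma}
\begin{proof}
Let $S'=S\cup\{z\}$. In the heavy case put $m'(z)=\eta^{-2}$ and
$T=A(S',m')$. In the light case put $m'(z)=\eta^2$ and
$$T=(1+A(S',m'))^{-1}=M'^{1/2}(Q_{S'}+M')^{-1}M'^{1/2}.$$
In both cases $T$ extends smoothly across $\eta=0$. There, it equals
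$A(S,m'|_S)\oplus0$ in the heavy case and, by \eqref{e:schur},
$(1+A(S,m'|_S))^{-1}\oplus0$ in the light case. For $m'|_S=m$ these
matrices have simple spectrum. By \eqref{e:deriv} and
Theorem~\ref{graves}, we can choose $m'|_S$ as a continuous function of
$\eta$, starting at $m$, such that the old eigenvalues do not move. (A
zero eigenvalue of $A(S,m)$ persists as before.) The remaining
eigenvalue of $T$ is continuous in $\eta$, positive for $\eta>0$ and
zero for $\eta=0$, where its eigenvector is $\delta_z$. The intermediate
value theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
{\em Necessity:} On a transient graph $Q$ is definite on $D_0$, so $0$
is not an eigenvalue. If $\Lambda$ is realized by $m$, then
$\capa(x)\ge m(x)\inf\Lambda$. Hence, $\inf\Lambda=0$ on a recurrent
graph.

{\em Construction:} We use the heavy case for (a). It remains to treat
(b) with $0\notin\Lambda$ and (c) with $0\in\Lambda$, and there we use
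the light case. Enumerate $X$ and $\Lambda$, starting with $0$ if
$0\in\Lambda$. Let $S_1=\{x_1\}$ and choose $m_1$ such that $A(S_1,m_1)$
is the first element $\lm_1$ of $\Lambda$. Given $(S_n,m_n)$, we pass to
a $2^{-n-2}$-extension $(S_{n+1},m_{n+1})$ with new vertex $x_{n+1}$ and
new eigenvalue $\lm_{n+1}\in\Lambda$. For odd $n$ we apply
Lemma~\ref{addvalue} to the first unused element of $\Lambda$. For even
$n$ we apply Lemma~\ref{addvertex} to the first unused vertex. Starting
with $\ph_{1,1}=\delta_{x_1}$, the eigenvectors $\ph_{j,n}$ at stage $n$
satisfy $\sum_j\|\ph_{j,n}-\delta_{x_j}\|\le1/4$. So all matrices are
localized and the process continues. It exhausts both $X$ and $\Lambda$.

{\em The limit:} The $m_n$ converge pointwise to a measure $m$ and the
$\ph_{j,n}$ converge to an orthonormal system $(\ph_j)$ in $\ell^2(X)$
with $\sum_j\|\ph_j-\delta_{x_j}\|\le1/4$. If $h$ is orthogonal to all
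$\ph_j$, then $|h(x_j)|\le\|h\|\,\|\ph_j-\delta_{x_j}\|$, so
$\|h\|\le\|h\|/4$. Therefore, the functions $\psi_j=m^{-1/2}\ph_j$ form
an orthonormal basis of $\ell^2(X,m)$.

Fix $j$ and let $f_n=E_{S_n}(m_n^{-1/2}\ph_{j,n})$. Then,
$Q(f_n)=\lm_j$ and $f_n\to\psi_j$ pointwise. By \eqref{e:test},
$Q(f_n,\delta_x)=\lm_jm_n(x)f_n(x)$ for $x\in S_n$. Now,
Lemma~\ref{limit} yields $L_m\psi_j=\lm_j\psi_j$.
\end{proof}

In the setting of \cite{RS1}, the theorem replaces prescribed
asymptotics by an identity.

\begin{corollary}[Prescribing the number of bound states]
Let $d\ge3$ and $0<\alpha_1<\alpha_2<\dots\to\infty$. There is a bounded
$V:\Z^d\to(0,\infty)$ such that, for every $\alpha>0$, the operator
$-\Delta-\alpha V$ on $\ell^2(\Z^d)$ has exactly
$\#\{n:\alpha_n<\alpha\}$ negative eigenvalues, counted with
multiplicity.
\end{corollary}
\begin{proof}
Let $V$ be a measure realizing $\{\alpha_n\}$. Then,
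$\alpha_1V(x)\le Q(\delta_x)=2d$. Both numbers in the statement equal
the maximal dimension of a subspace of $C_c(\Z^d)$ on which
$Q(f)-\alpha\sum_xV(x)f(x)^2$ is negative definite.
\end{proof}

\section{The spectra of uniformly transient graphs}\label{s:ut}
In this section we first take the total mass into account. We then show
that Theorem~\ref{main} cannot be extended to any further operator
without additional assumptions on the graph.

\bigskip

\begin{theorem}[Finite measures]\label{finite}
Let $(b,c)$ be transient and let $\Lambda$ consist of the numbers
$0<\lm_1<\lm_2<\dots\to\infty$.
\begin{itemize}
\item[(a)] If $(b,c)$ is not uniformly transient, then $\Lambda$ is
realized by a finite measure.
\item[(b)] If $(b,c)$ is uniformly transient and $\capa$ is bounded on
some infinite set (e.g.\ if the weighted degree is bounded), then
$\Lambda$ is realized by a finite measure if and only if
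$\sum_n1/\lm_n<\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
In the construction above, the mass of a vertex changes by less than a
factor $2$ after the vertex has been added. The vertices added by
Lemma~\ref{addvertex} thus have finite total mass. A vertex $z$ added by
Lemma~\ref{addvalue} for the eigenvalue $\lm_n$ has
$m(z)\le4\capa(z)/\lm_n$, and only finitely many $z$ are excluded. In
(a) we choose $\capa(z)\le2^{-n}\lm_n$. In (b) we choose $z$ in the
given infinite set. This proves (a) and sufficiency in (b).

Conversely, let $m$ realize $\Lambda$. The eigenfunctions span a form
core, so the functions $\lm^{-1/2}\psi_\lm$ form an orthonormal basis of
$(D_0,Q)$. Evaluation at $x$ has squared norm
$1/\capa(x)=\sum_\lm\psi_\lm(x)^2/\lm$. Hence,
$\sum_n1/\lm_n=\sum_xm(x)/\capa(x)$, which gives necessity in (b).
\end{proof}

\begin{theorem}[Operators common to all graphs]\label{common}
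For a selfadjoint operator $A$ the following are equivalent:
\begin{itemize}
\item[(i)] There is an orthonormal basis of eigenvectors of $A$ with
distinct positive eigenvalues, and $A$ or $A^{-1}$ is unbounded.
\item[(ii)] On every transient graph, $A$ is unitarily equivalent to
some $L_m$.
\item[(iii)] On every uniformly transient graph of bounded weighted
degree, $A$ is unitarily equivalent to some $L_m$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) $\Longrightarrow$ (ii) is contained in Theorem~\ref{main} and (ii)
$\Longrightarrow$ (iii) is trivial.

(iii) $\Longrightarrow$ (i): Clearly, $A$ is non-negative and injective.
If $L_m$ is bounded on $\Z^3$, then $m\ge6/\|L_m\|$, and the
characteristic functions of large cubes show $0\in\sigma(L_m)$. So $A$
or $A^{-1}$ is unbounded.

Next, consider the path over $\N$ with $c=1$ and $b(n,n+1)=b_n\in(0,1]$.
Here, $\capa\ge1$ and the weighted degree is at most $3$. An
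eigenfunction is determined by its value at $1$, so the eigenvalues of
$A$ are simple.

Suppose that some unit vector has a continuous spectral measure $\nu$
for $(1+A)^{-1}$. Choose $r_n\in(0,1]$ such that intervals of length
$2r_n$ have $\nu$-measure at most $n^{-2}$, and let $b_n=r_n/n$. Let $m$
be any measure on this path and $R=(1+L_m)^{-1}$. Deleting the edge
$\{n,n+1\}$ gives a form $Q_n$ with $Q_n\le Q\le(1+2b_n)Q_n$. Its
resolvent $R_n$ therefore satisfies $\|R-R_n\|\le2b_n$. The functions
supported in $\{1,\dots,n\}$ have an orthonormal basis of $n$
eigenvectors of $R_n$. Let $I_n$ be the $r_n$-neighborhood of the
corresponding eigenvalues. Each of these eigenvectors $v$ satisfies
$\|v-1_{I_n}(R)v\|\le2b_n/r_n=2/n$. Hence,
$\|f-1_{I_n}(R)f\|\le2n^{-1/2}\|f\|$ on their span, and
$1_{I_n}(R)\to1$ strongly. As $\nu(I_n)\le1/n$, the measure $\nu$ is not
a spectral measure of $R$. This contradicts (iii).
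\end{proof}

\section{Arbitrary spectral types on Euclidean lattices}\label{s:lattice}
In this section we show that on $\Z^d$, $d\ge3$, continuous spectrum can
be prescribed as well.

\bigskip

\begin{theorem}[Prescribing the operator]\label{lattice}
Let $d\ge3$. Let $A$ be a non-negative injective selfadjoint operator
with a cyclic vector such that $A$ and $A^{-1}$ are unbounded. Then,
there is a measure $m$ on $\Z^d$ such that $L_m$ is unitarily equivalent
to $A$.
\end{theorem}

We may assume that $A$ is multiplication by $\lm$ on $L^2(\mu)$ for a
probability measure $\mu$ on $(0,\infty)$. Let $\mu_c$ be its continuous
part and let $\Sigma\subseteq(0,\infty)$ be the union of $\supp\mu_c$
and the set of atoms. Then, $\inf\Sigma=0$ and $\sup\Sigma=\infty$.

We will attach auxiliary Hilbert spaces to a finite part of the lattice.
One step of the Lanczos algorithm splits off a vector from such a space,
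and this vector is to become a new vertex. The coupling which it needs
is supplied by the following device.

A \emph{connector} of length $\ell\ge2$ is a finite set
$G\subseteq\Z e_1+\Z e_2$ with $0<x_1<\ell$ for all $x\in G$, which
contains $(\ell-1)e_1$ and in which $e_1$ is the only point with
$x_1=1$. Let $g$ be the inverse of the matrix
$(Q(\delta_x,\delta_y))_{x,y\in G}\ge2d-4$ and put
$$\alpha=g(e_1,e_1),\qquad\tau=g(e_1,(\ell-1)e_1),\qquad
\beta=g((\ell-1)e_1,(\ell-1)e_1).$$
The next lemma is proven in Appendix~\ref{s:connector}.

\begin{lemma}[Connectors]\label{connector}
There are $\gamma\in(0,1/4]$ and $\omega_0>0$ such that the closure of
the set of pairs $\big(\alpha,\tau/\sqrt{2d-\beta-\gamma}\big)$ arising
from connectors contains $\{\gamma\}\times(0,\omega_0]$.
\end{lemma}

We fix $\gamma$, $\omega_0$ and a number $\vartheta>0$ with
$16d\vartheta^2\le\min\{1/4,\omega_0^2\}$. We write $\Sym(H)$ for the
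bounded selfadjoint operators on $H$, and we let
$(u\otimes v)h=\as{v,h}u$, $u\odot v=u\otimes v+v\otimes u$ and
$P_x=\delta_x\otimes\delta_x$.

\begin{definition}[Networks]
A \emph{network} consists of disjoint finite sets $S,U\subseteq\Z^d$,
masses $m:S\to(0,\infty)$, a set of \emph{ports} in $S$ and, for each
port $p$, a Hilbert space $K_p$, a vector $\rho_p\in K_p$ and an
operator $C_p\in\Sym(K_p)$, subject to the following conditions:
\begin{itemize}
\item[(N1)] The \emph{corridors}
$\Gamma(p)=\{x:x_1>p_1,\ |x_3-p_3|\le1\}$ of the ports are pairwise
disjoint and do not meet $S\cup U$.
\item[(N2)] The essential spectra of the $C_p$ are pairwise disjoint,
and there are $E_p>0$ with $\|C_p-E_p\|<\vartheta E_p$ and
$\|\rho_p\|^2<4d\vartheta^2E_p$.
\end{itemize}
The $K_p$ are infinite dimensional, except that $K_p=\{0\}$ is allowed
temporarily in the proof of Lemma~\ref{dissolve}.
\end{definition}

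The vertices of $U$ are thought of as having mass zero. Those outside
$S\cup U$ are thought of as having infinite mass and are called
\emph{walls}. For $u\in\R^S$ let $f_u$ be the extension of least energy
which vanishes on the walls. On $H=\ell^2(S)\oplus\bigoplus_pK_p$ define
$$\q(u,k)=Q(f_u)+\sum_p\Big(-\gamma u(p)^2+2u(p)\as{\rho_p,k_p}
+\as{C_pk_p,k_p}\Big)$$
and
$$B=M^{-1/2}\q M^{-1/2},$$
where $M$ acts as the identity on the $K_p$. As $p+e_1$ is a wall, we
have $Q(f_u)\ge\sum_pu(p)^2$. Together with (N2) this gives
\begin{equation}\label{e:pos}
\q(u,k)\ge\frac12Q(f_u)+\frac14\sum_pE_p\|k_p\|^2.
\end{equation}
In particular, $B$ is positive and boundedly invertible.

The \emph{parameters} $\pi=(m,(\rho_p),(C_p))$ range over an open subset
of a Banach space. The range of $\partial_\pi B$ is spanned by
\begin{equation}\label{e:tangent}
P_xB+BP_x\ \ (x\in S),\qquad\delta_p\odot k\ \ (k\in K_p),\qquad
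\Sym(K_p).
\end{equation}
We call the network \emph{regular} if these operators, together with the
commutators $[Z,B]$ for bounded skew-adjoint $Z$, span $\Sym(H)$. This
means that
$$\Phi(Z,\pi)=e^{-Z}B(\pi)e^Z$$
has surjective derivative at $(0,\pi)$. Surjectivity at any $(Z,\pi)$
implies regularity at $\pi$. So, by Theorem~\ref{graves}, every
$T\in\Sym(H)$ close to the operator of a regular network has the form
$e^{-Z}B(\pi')e^Z$ with small $Z$ and a nearby regular network.

\begin{definition}[Models]
A \emph{model} is a regular network together with a compact set
$F\subseteq(0,\infty)$ containing only finitely many atoms of $\mu$ and
an isometry $V:L^2(F,\mu)\to H$ with $BV=VA$, such that the following
holds:
\begin{itemize}
\item[(M1)] The orthogonal complement of the range of $V$ is spanned by
finitely many eigenvectors of $B$. Their eigenvalues are distinct, lie
in $\supp\mu_c\setminus F$ and are not atoms. We call them
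\emph{provisional}.
\item[(M2)] Every normalized eigenvector $\ph$ of $B$ has $\ph(x)^2>1/2$
for some $x\in S$.
\end{itemize}
\end{definition}

Thus, the operator of a model has a cyclic vector and finitely many
eigenvalues. The next lemma is the reason why one parameter per vertex
is enough: continuous spectrum needs no parameters of its own.

\begin{lemma}[A criterion for regularity]\label{criterion}
Let $B\in\Sym(H)$ have finitely many eigenvalues, all simple and
non-zero, and satisfy {\rm(M2)}. Let $\mathcal R\subseteq\Sym(H)$ be the
range of a bounded linear map on a Banach space which contains all
$[Z,B]$ with $Z$ skew-adjoint and all $P_xB+BP_x$, $x\in S$. If
$\mathcal R$ and finitely many operators of finite rank span $\Sym(H)$,
then $\mathcal R=\Sym(H)$.
\end{lemma}
\begin{proof}
An operator range of finite codimension is closed. If $\mathcal R$ is a
proper subspace, some bounded functional vanishes on $\mathcal R$ but
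not on all operators of finite rank. On compact operators it is given by
$T\mapsto\tr(YT)$ with a selfadjoint trace class operator $Y\neq0$.
Testing with $[Z,B]$ for $Z$ of finite rank gives $BY=YB$. The
eigenspaces of $Y$ for non-zero eigenvalues are thus finite dimensional
and $B$-invariant. Hence, $Y=\sum_jy_j\,\ph_j\otimes\ph_j$, where
$B\ph_j=\lm_j\ph_j$. Testing with $P_xB+BP_x$ gives
$\sum_jy_j\lm_j\ph_j(x)^2=0$ for all $x\in S$. By (M2) and diagonal
dominance all $y_j$ vanish, a contradiction.
\end{proof}

An \emph{$\eps$-move} leads from a model to a model with
$S\subseteq S'$, $F\subseteq F'$, $|\log(m'/m)|\le\eps$ on $S$ and
$H\subseteq H'$, where the inclusion respects the vectors $\delta_x$. It
comes with an isometry $W:H\to H'$ such that
$$\|Wh-h\|\le\eps\|h\|\quad\text{and}\quad V'=WV\text{ on }L^2(F,\mu),$$
and $W$ maps each provisional eigenvector either to a provisional
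eigenvector with the same eigenvalue or into the range of $V'$. Moves
can be composed, their sizes being added. We say that something can be
achieved \emph{by a small move} if it can be achieved by an $\eps$-move
for every $\eps>0$. In the following five lemmas we start from an
arbitrary model. Whenever Theorem~\ref{graves} is used, $W$ is the
restriction of $e^Z$. The strict inequalities in (N2) and (M2) then
persist, since $Z$ and the change of parameters are small.

\begin{lemma}[Adding spectrum]\label{addspec}
Let $J$ be a compact set of positive $\mu$-measure which is disjoint
from $F\cup\sigma(B)$. Assume that $J$ is a single atom, or that $J$
contains no atom and lies in $((1-\vartheta)E,(1+\vartheta)E)$ for some
$E$. Then, $F'=F\cup J$ can be achieved by a small move.
\end{lemma}
\begin{proof}
Add to $S$ a vertex $z$ with $-z_1$ and $z_3$ very large, so that all
its neighbors are walls. Choose a unit vector $v\in L^2(J,\mu)$,
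identify it with $\delta_z$ and let $a=\as{Av,v}$. For an atom, put
$m(z)=2d/a$. Otherwise, make $z$ a port, let $K_z$ be the orthogonal
complement of $v$ in $L^2(J,\mu)$ and $C_z$ the compression of $A$ to
it, and put
$$m(z)=(2d-\gamma)/a,\qquad\rho_z=m(z)^{1/2}(Av-av).$$
As $\|Av-av\|<\vartheta E$ and $a>E/2$, condition (N2) holds. The new
operator is $B\oplus A|_{L^2(J,\mu)}$. All selfadjoint operators on the
second summand are spanned by \eqref{e:tangent}. All off-diagonal blocks
are commutators, since the equation $ZB_1-B_2Z=T$ is solvable for every
$T$ if $B_1$ and $B_2$ have disjoint spectra \cite{BR}. So the new
network is regular.
\end{proof}

\begin{lemma}[Filling a vertex]\label{fill}
Let $z$ be a vertex of $U$ or a wall outside the corridors. Then,
$S'=S\cup\{z\}$ and $U'=U\setminus\{z\}$ can be achieved by a small move
which keeps all eigenvalues. If $z$ is a wall and {\rm(N1)} permits it,
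$z$ can be made a port with $K_z=\{0\}$.
\end{lemma}
\begin{proof}
Let $B'$ be the operator of the new network. If $z$ is a wall, put
$m(z)=\eta^{-2}$ and $T(\pi,\eta)=B'$. If $z\in U$, put $m(z)=\eta^2$
and $T(\pi,\eta)=B'^{-1}=M'^{1/2}\q'^{-1}M'^{1/2}$. The old form arises
from $\q'$ by setting $u(z)=0$ or by minimizing over $u(z)$,
respectively. So $T$ extends smoothly across $\eta=0$ with
$T(\pi,0)=B(\pi)^{\pm1}\oplus0$. At $Z=0$, $\theta=\eta=0$ the map
$$(Z,\pi,\theta)\mapsto e^{-Z}T(\pi,\eta)e^Z-\theta P_z$$
has surjective derivative. Indeed, regularity yields $\Sym(H)$,
invertibility of $B$ shows that all $h\odot\delta_z$, $h\in H$, are
commutators, and $\theta$ yields $P_z$. Theorem~\ref{graves} provides
$Z,\pi,\theta$, continuous in $\eta$, with
$$e^{-Z}T(\pi,\eta)e^Z=B^{\pm1}\oplus\theta.$$
Here, $\theta(0)=0$ and, by \eqref{e:pos}, $\theta(\eta)>0$ for
$\eta>0$. So there are arbitrarily small $\eta>0$ for which the new
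eigenvalue $\theta^{\pm1}$ lies in $\Sigma\setminus(F\cup\sigma(B))$.
Its eigenvector $e^Z\delta_z$ satisfies (M2). If the new eigenvalue is
an atom, we add it to $F$ and extend $e^ZV$ accordingly. Otherwise, it
is provisional. The derivative remains surjective, so the new network is
regular up to an operator of rank one. By Lemma~\ref{criterion} it is
regular.
\end{proof}

\begin{lemma}[Dissolving a provisional eigenvalue]\label{dissolve}
A given provisional eigenvector can be mapped into the range of $V'$ by
a small move.
\end{lemma}
\begin{proof}
Let $E$ be the eigenvalue and let $\ph$ denote its normalized
eigenvector in the current model.

{\em Step 1: We create a port $p$ with $K_p=\{0\}$ and $\ph(p)\ne0$.}
Let $f=f_u$ for $u=m^{-1/2}\ph|_S$. By (M2), $f\neq0$. With $m=0$ on
$U$, we have
\begin{equation}\label{e:eigen}
(2d-Em(x))f(x)=\sum_{y\sim x}f(y)
\end{equation}
at all $x\in S\cup U$ which are not ports. Take $y\in\supp f$ with
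minimal $y_1$ and let $z=y-e_1$. As $y$ is not in a corridor, $z$ is
neither a port nor in a corridor. Moreover, \eqref{e:eigen} fails at
$z$. So $z$ is a wall, and we fill it by a move so small that $f(y)$
stays non-zero. Now \eqref{e:eigen} holds at $z$, so the minimum of the
first coordinate on $\supp f$ has decreased.

After finitely many repetitions, the first coordinate of the vertex $z$
just filled is smaller than that of all other vertices of $S\cup U$.
Then, $y$ is its only neighbor in $S\cup U$ and $f(z)\ne0$ by
\eqref{e:eigen}. We go on to fill $z-e_1+je_3$ for $j=0,\dots,n$. Each
of these vertices has exactly one neighbor in $S\cup U$ when it is
added, so $f$ does not vanish there either. For large $n$ we can make
the last one a port $p$, which only replaces $2d$ by $2d-\gamma$ in
\eqref{e:eigen}.

{\em Step 2: We attach a space to $p$.} Let $K_p$ be infinite
dimensional, $\rho_p=0$ and $C_p=E$. This network has the operator
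$B\oplus E$ and is regular. Indeed, $E$ is a simple isolated eigenvalue
of $B$, so commutators yield all blocks $H\to K_p$ which vanish on
$\ph$. As $\ph(p)\neq0$, the operators $\delta_p\odot k$ yield the rest.

Since $E\in\supp\mu_c$, every neighborhood of $E$ contains a compact set
$J$ of positive measure without atoms. Identify $\R\ph\oplus K_p$ with
$L^2(J,\mu)$ by any unitary map. If the neighborhood is small, then
$$T=B|_{H\ominus\R\ph}\oplus A|_{L^2(J,\mu)}$$
is as close to $B\oplus E$ as we please. So $T=e^{-Z}B'e^Z$ for a nearby
regular network, and this gives a model with $F'=F\cup J$.
\end{proof}

The corrections made so far may have detached a part of some $K_p$ from
the lattice. Let $H_S$ be the smallest closed $B$-invariant subspace
containing $\ell^2(S)$.

\begin{lemma}[Restoring the coupling]\label{couple}
Let $h_1,\dots,h_n\in H$ and $\eps'>0$. By a small move which changes
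only the parameters, we can achieve that all $\rho_p$ are non-zero and
all $Wh_i$ have distance less than $\eps'$ from the new space $H_S$.
\end{lemma}
\begin{proof}
Represent $B$ as multiplication by $\lm$ on $H=L^2(\nu)$ with $\nu$
finite. The orthogonal complement of $H_S$ is $L^2(N)$, where $N$ is the
common zero set of the functions representing $\delta_x$, $x\in S$. It
is the direct sum of the invariant subspaces
$$K_p\ominus\overline{\operatorname{span}}\{C_p^j\rho_p:j\ge0\}=L^2(N_p).$$
By (M2), $\nu$ has no atoms in $N$. Let $B_p$ be the compression of $B$
to $H\ominus K_p$. The measure $\nu|_{N_p}$ is carried by the essential
spectrum of $C_p$, which by (N2) is disjoint from that of $B_p$. Hence,
almost every $\lm\in N_p$ lies in the resolvent set of $B_p$. The
function $\zeta(\lm)=\|(B_p-\lm)^{-1}\delta_p\|^{-1}$ is positive and
bounded on $N_p$. Define a bounded operator $Z_p:H\to L^2(N_p)$ by
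$Z_p=0$ on $K_p$ and
$$(Z_ph)(\lm)=\zeta(\lm)\as{(B_p-\lm)^{-1}\delta_p,h},\qquad
h\in H\ominus K_p.$$
Evaluating on $H\ominus K_p$ and on $K_p$ separately, we find
$$[Z_p,B]=\zeta\otimes\delta_p+m(p)^{-1/2}(Z_p\delta_p)\otimes\rho_p.$$
So, for $Z=\sum_p(Z_p-Z_p^*)$, the commutator $[Z,B]$ lies in the span
of \eqref{e:tangent}. By Theorem~\ref{graves}(b), there are
$Z(t)=tZ+o(t)$ and $\pi(t)\to\pi$ with $e^{-Z(t)}B(\pi(t))e^{Z(t)}=B$.

Let $N(t)$ be the common zero set of the functions $e^{-Z(t)}\delta_x$,
$x\in S$. We claim $\nu(N(t))\to0$ as $t\to0$. Convergence in $L^2(\nu)$
gives $\nu(N(t)\setminus N)\to0$. On $N_p$, the functions
$-t^{-1}e^{-Z(t)}\delta_p$ converge in $L^2$ to $Z_p\delta_p$. This
limit is non-zero almost everywhere on $N_p$, because
$\as{(B_p-\lm)^{-1}\delta_p,\delta_p}$ is strictly increasing on each
real interval of the resolvent set. The claim follows.

The distance of $e^{Z(t)}h$ from the new space $H_S$ is
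$\|1_{N(t)}h\|$, which tends to zero for every $h$. Applied to a unit
vector in $K_p$, this also shows $\rho_p(t)\ne0$ for small $t\neq0$.
\end{proof}

\begin{lemma}[Advancing a port]\label{advance}
Let $p$ be a port. By a small move with $H'=H$ and $B'=WBW^{-1}$, we can
add a translated connector $p+G$ to $U$ and add $p'=p+\ell e_1$ to $S$
as a port in place of $p$.
\end{lemma}
\begin{proof}
By Lemma~\ref{couple} we may assume $\rho_p\ne0$. Let
$v=-\rho_p/\|\rho_p\|$, $K'=K_p\ominus\R v$, $a=\as{C_pv,v}$ and
$r=a^{-1/2}(C_pv-av)$, and let $C'$ be the compression of $C_p$ to $K'$.
Writing $k_p=a^{-1/2}sv+k'$ with $k'\in K'$, the term of $\q$ which
belongs to $p$ becomes
\begin{equation}\label{e:step}
-\alpha u(p)^2-2\omega u(p)s+s^2+2s\as{r,k'}+\as{C'k',k'}
\end{equation}
with $(\alpha,\omega)=w_0:=(\gamma,a^{-1/2}\|\rho_p\|)$. The coordinate
$s$ carries the mass $1/a$. By (N2) we have
$w_0\in\{\gamma\}\times(0,\omega_0]$ and $\|r\|^2<2\vartheta^2E_p$.

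On the other hand, attach a connector and a port $p'$ as in the
statement, with $K_{p'}=K'$, and identify $\delta_{p'}$ with $v$. By
(N1), the only edge between the new vertices and $S\cup U$ is
$\{p,p+e_1\}$. Also, (N1) continues to hold. Minimizing over the values
on $p+G$, we see that the new form is obtained by replacing the term of
$p$ with
$$-\alpha u(p)^2-2\tau u(p)u(p')+\kappa u(p')^2
+2u(p')\as{\rho_{p'},k'}+\as{C_{p'}k',k'},$$
where $\kappa=2d-\beta-\gamma$. This is \eqref{e:step} with
$s=\kappa^{1/2}u(p')$, $\omega=\kappa^{-1/2}\tau$,
$\rho_{p'}=\kappa^{1/2}r$ and $C_{p'}=C'$, and $m(p')$ is $\kappa$ times
the mass of $s$.

So consider the operators given by \eqref{e:step}. We treat
$w=(\alpha,\omega)$ as external, and we take $r$, $C'$ and the mass of
$s$ as parameters in place of $\rho_p$ and $C_p$. Let $\mathcal R$ be
the range of the derivative of the corresponding map $\Phi$ at the base
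point. Together with $v\otimes v$ it spans all of $\Sym(K_p)$. For
$k\in K'$ we have
$$[k\otimes v-v\otimes k,B]\in
-m(p)^{-1/2}\|\rho_p\|\,\delta_p\odot k+\Sym(K_p).$$
Thus, $\mathcal R$, $v\otimes v$ and $\delta_p\odot v$ span everything
in \eqref{e:tangent} and hence, by regularity, all of $\Sym(H)$.
Lemma~\ref{criterion} gives $\mathcal R=\Sym(H)$.

By Lemma~\ref{connector} there are connectors with $w$ arbitrarily close
to $w_0$. For these, Theorem~\ref{graves} yields a regular network with
$e^{-Z}B'e^Z=B$. As $\kappa\le2d$, it satisfies (N2) with $E_{p'}=E_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
{\em Construction:} Let $(z_n)$ be an enumeration of $\Z^d$ and let
$(\xi_i)$ be dense in $L^2(\mu)$. We start from the empty model. The
$n$-th model is obtained from its predecessor by a $2^{-n}$-move which
is composed of four parts.

(1) We achieve $\mu(F)\ge1-1/n$ by finitely many applications of
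Lemma~\ref{addspec}. This is possible by inner regularity of $\mu$, as
provisional eigenvalues are not atoms.

(2) If $z_n$ lies in a corridor, we advance its port until this is no
longer the case. Then we fill $z_n$, unless it is in $S$ already.

(3) We dissolve all eigenvalues which were provisional in the
$(n-1)$-st model.

(4) We achieve that the vectors $V(1_F\xi_i)$, $i\le n$, have distance
less than $1/n$ from $\ell^2(S)$. By Lemma~\ref{couple} we may assume
that each of them is within $1/(2n)$ of a vector $\sum_{j\le l}B^ju_j$
with $u_j\in\ell^2(S)$. Now, advance every port $l$ times. Each
application of the resulting operator $B'$ crosses at most one of the
new connectors, so $\sum_{j\le l}B'^ju_j\in\ell^2(S')$. Since $\|B'-B\|$
and $\|W-1\|$ are as small as we please, this suffices.

\smallskip

{\em The unitary map:} We index the data of the $n$-th model by $n$. The
$S_n$ exhaust $\Z^d$ and the $m_n$ converge pointwise to a measure $m$.
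The completion $H_\infty$ of $\bigcup_nH_n$ contains $\ell^2(\Z^d)$. For
$n<n'$ and $\xi\in L^2(\mu)$ we have
$$\|V_{n'}(1_{F_{n'}}\xi)-V_n(1_{F_n}\xi)\|\le
2^{-n}\|\xi\|+\|\xi-1_{F_n}\xi\|.$$
By (1), the limit $V\xi=\lim_nV_n(1_{F_n}\xi)$ exists and defines an
isometry $V:L^2(\mu)\to H_\infty$. By (4), its range is contained in
$\ell^2(\Z^d)$. By (3), the $n$-th move maps $H_{n-1}$ into the range of
$V_n$. So, for $x\in S_{n-1}$, the distance of $\delta_x$ from the range
of $V$ is at most $2^{1-n}$. Hence, the range equals $\ell^2(\Z^d)$ and
$\mathcal V=m^{-1/2}V$ is a unitary map onto $\ell^2(\Z^d,m)$.

\smallskip

{\em Intertwining:} Let $\xi\in L^2(F_k,\mu)$. For $n\ge k$ let $f_n$ be
the extension $f_u$ of $u=m_n^{-1/2}(V_n\xi)|_{S_n}$ in the $n$-th
model. Then, $f_n\in C_c(\Z^d)$, $f_n\to\mathcal V\xi$ pointwise and, by
\eqref{e:pos},
$$Q(f_n)\le2\as{B_nV_n\xi,V_n\xi}=2\as{A\xi,\xi}.$$
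Once $x$ and all its neighbors lie in $S_n$, the vertex $x$ is not a
port, and $B_nV_n\xi=V_nA\xi$ gives
$$Q(f_n,\delta_x)=m_n(x)^{1/2}(V_nA\xi)(x)\to m(x)(\mathcal VA\xi)(x).$$
By Lemma~\ref{limit}, $L_m\mathcal V\xi=\mathcal VA\xi$. These $\xi$
form a core for $A$ and both operators are selfadjoint. Therefore,
$L_m=\mathcal VA\mathcal V^{-1}$.
\end{proof}

\textbf{Example.} For every Borel set $I\subseteq(0,\infty)$ which has
positive Lebesgue measure in every neighborhood of $0$ and of $\infty$,
some Laplacian on $\Z^3$ is unitarily equivalent to multiplication by
$\lm$ on $L^2(I,d\lm)$. Any finite singular measure on $(0,\infty)$ may
be added to $1_I\,d\lm$.

\begin{remark}
By the proof of Theorem~\ref{common}, at least one of $L_m$ and
$L_m^{-1}$ is unbounded on $\Z^d$. If exactly one of $A$ and $A^{-1}$ is
unbounded, our results cover pure point spectrum only, since connectors
need vertices of both very small and very large mass. We also leave open
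which operators of higher multiplicity occur on $\Z^d$.
\end{remark}

\begin{appendix}

\section{Construction of connectors}\label{s:connector}
In this appendix we prove Lemma~\ref{connector}. The point is that the
lattice offers only countably many shapes, while the lemma asks for an
interval of limit values. As in Hall's theorem on continued fractions
\cite{Hall}, the interval is obtained by combining several Cantor sets.

\bigskip

For a finite set $T\subseteq\Z e_1+\Z e_2$ which induces a tree and has
a distinguished root, let $s(T)$ be the diagonal entry at the root of
the inverse of $(Q(\delta_x,\delta_y))_{x,y\in T}$. If $T_i$ are the
branches at the root, then Gaussian elimination gives
$$s(T)=\Big(2d-\sum_is(T_i)\Big)^{-1}.$$
In our trees every vertex has at most two children, so $0<s(T)\le1/4$.

\smallskip

{\em Step 1: Combs.} For $a\in\{0,1\}^n$ take a vertical path of $n$
vertices, rooted at the bottom. If $a_j=1$, attach a single vertex to
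its $j$-th vertex, on the left for odd $j$ and on the right for even
$j$. This \emph{comb} has the value $f_{a_1}\circ\dots\circ f_{a_n}(0)$,
where
$$f_i(h)=\big(2d-i/(2d)-h\big)^{-1},\qquad i=0,1.$$
These maps send $[0,1/4]$ into itself and their derivatives lie in
$[(2d)^{-2},1/16]$. As $\log f_i'$ is Lipschitz, the derivative of any
composition varies over $[0,1/4]$ by at most a factor which depends only
on $d$. Let $h_*$ be the fixed point of $f_0$.

For an infinite sequence $a$ let $c(a)$ be the limit of the values of
its initial segments. If $a_j=0$ for all $j\ge n$, then switching $a_n$
to $1$ raises $c(a)$ by
$$\Delta(a,n)=f(f_1(h_*))-f(h_*)>0,\qquad
f=f_{a_1}\circ\dots\circ f_{a_{n-1}}.$$
This tends to zero as $n\to\infty$. By the bounds just stated, there is
$\theta\in(0,1)$, depending only on $d$, with
$\Delta(a',n+1)\ge\theta\Delta(a,n)$, both for $a'=a$ and for the
switched sequence $a'$.

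\smallskip

{\em Step 2: Stubs.} Fix $k$ with $(1-\theta/2)^k\le\theta^2$. A
\emph{stub} consists of the root $(0,1)$, the horizontal path
$(0,2),\dots,(4k,2)$ and $k$ combs with $a_1=0$, rooted at $(4i,3)$,
$i=1,\dots,k$. It induces a tree. Its value is a smooth function $\Psi$
of the values of the combs, with positive partial derivatives. We claim
that the closure of the set of values of stubs contains an interval
$I=[s_0,s_1]$ with $s_0<s_1$.

Choose a box around $(h_*,\dots,h_*)$ and numbers $p_i>0$ with
$p_i\le\partial_i\Psi\le2p_i$ on this box. Start with zero sequences
$a^i$ and with positions $n_i\ge2$ so large that changing digits from
these positions on does not lead out of the box. Put
$r_i=2p_i\Delta(a^i,n_i)$. Switching the digit at position $n_i$ raises
$\Psi$ by an amount in $[r_i/2,r_i]$.

Take any target which exceeds the current value by a gap
$D\in(0,\min_ir_i]$. Treat the combs in cyclic order as follows.
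Increase $n_i$ until $r_i<D$ for the first time, so that
$r_i\ge\theta D$. Then switch the digit and increase $n_i$ once more.
The new gap lies in $(0,(1-\theta/2)D]$ and the new $r_i$ is at least
$\theta^2D$. By the choice of $k$, the gap is again at most $r_i$ when
the $i$-th comb is next treated. So the procedure continues and the gap
tends to zero. Truncating the sequences proves the claim.

\smallskip

{\em Step 3: Connectors.} Take the path $e_1,\dots,(\ell-1)e_1$ and
attach translated stubs as follows. One stub, of value $s$, is attached
at $2e_1$. After $n_0\ge4k+3$ vertices without stubs there follow $N$
stubs of value $t$, spaced $4k+3$ apart, and then $n\ge4k+3$ vertices
without stubs. This is a connector. By Step~2 and continuity we may
treat $s,t\in I$ as free parameters.

We have $\alpha=f_0(f_0(s+h))$, where $h$ is the value of the tree which
starts at $3e_1$. Whatever $N$, $n$ and $t$ are, $|h-h_*|\le16^{-n_0}$.
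Put
$$\gamma=f_0\big(f_0((s_0+s_1)/2+h_*)\big)\in(0,1/4]$$
and fix $n_0$ with $16^{-n_0}\le(s_1-s_0)/2$. Then,
$s=(s_0+s_1)/2+h_*-h$ lies in $I$, depends continuously on $t$ and gives
$\alpha=\gamma$. With this $s$, let
$\omega(t,n)=\tau/\sqrt{2d-\beta-\gamma}$.

Eliminating the stubs leaves a tridiagonal matrix $J\ge3$ with
off-diagonal entries $-1$ and diagonal entries $2d$, $2d-s$ or $2d-t$,
and $\tau=1/\det J$. The diagonal entries of $J^{-1}$ lie in
$[1/(2d),1/3]$. So lowering one diagonal entry of $J$ by $r$ multiplies
$\det J$ by a factor in $[1-r/3,1-r/(2d)]$. Appending a vertex
multiplies it by at most $2d$. Changes of $s$ and $\beta$ together
affect $\omega$ by less than a factor $3$. Hence,
$$\frac{\omega(t,n+1)}{\omega(t,n)}\ge\frac1{6d},\qquad
\frac{\omega(s_1,n)}{\omega(s_0,n)}\ge
\frac13\Big(1-\frac{s_1-s_0}{2d}\Big)^{-N}.$$
Fix $N$ such that the last expression is at least $6d$. Then,
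$\omega(s_1,n+1)\ge\omega(s_0,n)$ for all $n$. Moreover,
$\omega(s_0,n)\to0$ as $n\to\infty$.

Let $\omega_0=\omega(s_0,4k+3)$. Given $\omega\in(0,\omega_0]$, take the
largest $n$ with $\omega(s_0,n)\ge\omega$. Then,
$\omega(s_0,n+1)<\omega\le\omega(s_1,n+1)$, so $\omega=\omega(t,n+1)$
for some $t\in I$. This proves Lemma~\ref{connector}. \qed

\end{appendix}

\end{document}
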